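\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\ms}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for strictly singular operators]{A short proof of Pelczar-Barwacz's criterion for strictly singular non-compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of A.~Pelczar-Barwacz, which derives a strictly singular non-compact operator on a subspace of a Banach space from higher order strong domination. Boundedness and strict singularity of the operator both follow from one statement on convergence of series.
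\end{abstract}

\maketitle

\section*{Introduction}
An operator is \textit{strictly singular} if it is bounded below on no infinite dimensional subspace. Interest in non-compact operators of this kind comes from the ``scalar-plus-compact'' problem, solved by S.A.~Argyros and R.~Haydon \cite{ah}, and from its version for operators from a subspace into the whole space. W.T.~Gowers \cite{g} found a strictly singular non-compact operator on a subspace of the Gowers--Maurey space. General constructions of non-trivial operators on subspaces, based on spreading models or on higher order $\ell_1$-estimates, were given in \cite{aost,s,asan}. A recent preprint of P.~Wang and Z.~Zhu \cite{wz} presents a reflexive space in which no subspace carries such an operator.

The main theorem of A.~Pelczar-Barwacz \cite[Th.~4.2]{p} is a criterion of arbitrary limit order $\al<\omega_1$. It applies to a space $X$ with an $\ms_\al$-unconditional basis, compared with an auxiliary unconditional basis $(e_i)$. One sequence $(x_i)$ in $X$ is assumed to be $\al$-strongly dominated by $(e_i)$, while other sequences dominate $(e_i)$ on Schreier sets of each order below $\al$. The latter are glued into a block sequence $(y_i)$, and the operator is $y_i\mapsto x_i$. The proof in \cite{p} converts strong domination into a norm inequality along a subsequence, by means of an auxiliary norm. Strict singularity then requires a transfinite induction for each of the glued sequences and a chain of nested block subspaces.

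We prove the criterion in full (Th.~\ref{main}) by a shorter route. We keep the form of the operator, but establish only the following implication for infinite scalar sequences:
$$
\sup_{F\in\ms_\al}\Big\|F\sum_ia_iy_i\Big\|<\infty\quad\Longrightarrow\quad\sum_ia_ix_i\ \text{ converges}.
$$
Applied to convergent series $\sum_ia_iy_i$, it shows that the operator is bounded. Applied to one suitable divergent series in each block subspace, it shows that the operator is strictly singular. The same argument gives an operator from a subspace into itself (Cor.~\ref{endo}). No result of \cite{p} is used, though several devices come from \cite{p,s,otw} and are credited where they appear. The applications to asymptotic $\ell_p$ spaces in \cite{p} need in addition a lower Tsirelson-type estimate \cite[Th.~2.2]{p}, which we do not revisit.

Section 1 fixes notation and records three routine facts. Section 2 produces the divergent series, Section 3 derives a convergence test from $\al$-strong domination, and Section 4 contains the construction of the operator.

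\section{Preliminaries}
For $E,F\subset\N=\{1,2,\dots\}$, the relations $E<F$ and $n\leq F$ are understood elementwise. A non-empty family $\mf$ of finite subsets of $\N$ is \textit{regular} if it is compact in $2^\N$, closed under taking subsets (\textit{hereditary}), and closed under moving elements to the right with their order preserved (\textit{spreading}). By compactness it contains no infinite strictly increasing chain. We write $\mf^{(\gamma)}$ for its Cantor--Bendixson derivatives and $CB(\mf)$ for the least $\gamma$ with $\mf^{(\gamma)}=\emptyset$, which is a successor ordinal. The non-empty derivatives are regular, and
\begin{equation}\label{der}
F\in\mf^{(\gamma+1)}\iff F\cup\{m\}\in\mf^{(\gamma)}\text{ for some, hence all large, }m>F.
\end{equation}
For $l\in\N$ put $l\mf=\{F_1\cup\dots\cup F_l:\ F_1,\dots,F_l\in\mf\}$. Let $\mf[\mg]$ consist of the unions of non-empty sets $E_1<\dots<E_k$ from $\mg$, $k\geq0$, with $\{\min E_j:j\leq k\}\in\mf$. This operation is associative.

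The \textit{Schreier families} \cite{aa} are given by $\ms_0=\{F:\#F\leq1\}$, $\ms_1=\{F:\#F\leq F\}$, $\ms_{\beta+1}=\ms_1[\ms_\beta]$ and, for a limit $\beta<\omega_1$ with a fixed sequence $\beta_n\nearrow\beta$, by $\ms_\beta=\bigcup_n\{F\in\ms_{\beta_n}:n\leq F\}$. They are regular, $CB(\ms_\beta)=\omega^\beta+1$, and $\ms_{\beta+r}=\ms_r[\ms_\beta]$ for $r\in\N$. If $\gamma<\beta$, there is $k$ such that $k\leq F\in\ms_\gamma$ implies $F\in\ms_\beta$ \cite[Prop.~3.2]{otw}. From now on $\al<\omega_1$ is a limit ordinal.

In a space with a basis we allow \textit{formal series} $x$ in the basis vectors, with arbitrary coefficients. For a finite $F\subset\N$, the restriction $Fx$ of $x$ to the coordinates in $F$ is a vector of the space. For a family $\mf$ of finite sets let
$$
\|x\|_\mf=\sup_{F\in\mf}\|Fx\|\in[0,\infty],\qquad\text{where }\sup\emptyset=0.
$$
The basis is \textit{$\mf$-unconditional} if $\|x\|_\mf\leq U\|x\|$ for some constant $U$ and all vectors $x$. A \textit{block subspace} is the closed span $[z_k]$ of a block sequence $z_1<z_2<\dots$. By the usual perturbation argument, an operator which is bounded below on no block subspace is strictly singular (cf.~\cite[Prop.~1.a.11]{lt}). A sequence $(u_i)$ \textit{$C$-dominates} $(e_i)$ if $\|\sum a_ie_i\|\leq C\|\sum a_iu_i\|$ for all finitely supported $(a_i)$, and \textit{dominates} it if this holds for some $C$.

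Versions of the next three facts are quoted or used without proof in \cite{p}; we include proofs for completeness. The first is the usual comparison of ranks (cf.~\cite{otw,c} for $l=1$).

\begin{fact}\label{spread}
If $\mf$ is regular, $CB(\mf)<\omega^\al$ and $l\in\N$, then there are $\beta<\al$ and $k_1<k_2<\dots$ such that $\{k_i:i\in G\}\in\ms_\beta$ for every $G\in l\mf$.
\end{fact}
\begin{proof}
Take $\beta<\al$ with $CB(\mf)\leq\omega^\beta$ and let $\rk F=\max\{\gamma:F\in\mf^{(\gamma)}\}$. For $G\in l\mf$ let $\rho(G)$ be the largest natural (Hessenberg) sum $\rk F_1\oplus\dots\oplus\rk F_l$ over the representations $G=F_1\cup\dots\cup F_l$ with $F_j\in\mf$. Then $\rho(G)<\omega^\beta$. If $G<i$ and $G\cup\{i\}\in l\mf$, then deleting $i$ from a representation shows, by \eqref{der}, that $\rho(G)>\rho(G\cup\{i\})$.

We choose $(k_i)$ so that $\{k_j:j\in G\}\in\ms_\beta^{(\rho(G))}$ for all $G\in l\mf$. This holds for $G=\emptyset$. If it holds for the finitely many $G<i$, then by \eqref{der} any large $k_i$ makes it hold for the sets with maximum $i$.
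\end{proof}

\begin{fact}\label{supports}
For $\beta<\al$ and $r\in\N$ there is $k$ such that $k\leq F\in\ms_\beta[\ms_r]$ implies $F\in\ms_\al$.
\end{fact}
\begin{proof}
As $\beta+r<\al$, it suffices to check that $\ms_\beta[\ms_r]\subset\ms_{\beta+r}$. This is trivial for $\beta=0$ and passes to successors by associativity. If $\beta$ is a limit and $F\in\ms_\beta[\ms_r]$, then by induction $n\leq F\in\ms_{\beta_n}[\ms_r]\subset\ms_r[\ms_{\beta_n}]$ for some $n$. Hence $F\in\ms_r[\ms_\beta]=\ms_{\beta+r}$.
\end{proof}

\begin{fact}\label{baire}
If a seminormalized $1$-unconditional basis $(e_i)$ is dominated by each of its subsequences, then there are $D$ and $k$ such that every subsequence $(e_{k_i})$ with $k_1>k$ $D$-dominates $(e_i)$.
\end{fact}
\begin{proof}
For $d\in\N$, the increasing sequences $(k_i)$ for which $(e_{k_i})$ $d$-dominates $(e_i)$ form a closed subset of $\N^\N$. By Baire's theorem, one of these sets contains all increasing sequences with a certain initial segment $m_1<\dots<m_s$. If $k_1>m_s$, apply this to $(m_1,\dots,m_s,k_{s+1},k_{s+2},\dots)$ and estimate the first $s$ coordinates separately. This gives $D=d+s\sup_{i,j}\|e_i\|/\|e_j\|$.
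\end{proof}

\section{Schreier-type norms on block subspaces}
The following lemma is a form of the familiar $c_0$-saturation of Schreier-type spaces. It replaces \cite[Fact~3.3]{p}, which is modelled on \cite[Lemma~3.6]{otw}. The gliding hump estimate is the same, but a choice of a maximal set takes the place of transfinite induction.

\begin{lemma}\label{hump}
Let $X$ be a Banach space with a basis and let $\mf\supset\ms_0$ be regular. Every block subspace $W\subset X$ contains a block sequence $(z_k)$ with $\|z_k\|_\mf=1$ for all $k$, whose formal sum satisfies $\|\sum_kz_k\|_\mf<\infty$.
\end{lemma}
\begin{proof}
For a finite set $A$ put $\mf_A=\{F>A:\ A\cup F\in\mf\}\subset\mf$. Call $A$ \textit{good} if there are a block subspace $V\subset W$ and a constant $K$ such that $\|z\|_\mf\leq K\|z\|_{\mf_A}$ for all finitely supported $z\in V$. The empty set is good and all good sets belong to $\mf$. So there is a good set $A$ maximal under inclusion; fix it, together with $V$ and $K$.

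No set $A\cup\{m\}$ with $m>A$ is good. Hence we can choose $z_1<z_2<\dots$ in $V$, supported after $A$, such that
$$
\|z_k\|_\mf=1,\qquad\|z_{k+1}\|_{\mf_{A\cup\{m_k\}}}\leq2^{-k},\qquad\text{where }m_k=\max\supp z_k.
$$
Suppose that $F\in\mf_A$ meets the support of some $z_p$. Take the least such $p$ and $j\in F\cap\supp z_p$. For $k\geq p$ the set $A\cup\{j\}\cup(F\cap\supp z_{k+1})$ belongs to $\mf$, and it stays in $\mf$ when $j$ is moved to $m_k$. Thus $\|Fz_{k+1}\|\leq2^{-k}$ for $k\geq p$. Since $\|Fz_p\|\leq1$, we get $\sum_k\|Fz_k\|\leq2$. Consequently
$$
\|z_1+\dots+z_n\|_\mf\leq K\|z_1+\dots+z_n\|_{\mf_A}\leq2K
$$
for all $n$, and so $\|\sum_kz_k\|_\mf\leq2K$.
\end{proof}

\section{$\al$-strong domination}

\begin{definition}[\cite{p}]
Let $(e_i)$ and $(x_i)$ be seminormalized basic sequences, where $(e_i)$ is $\ms_\al$-unconditional and $c_0$ does not embed in $[e_i]$. Then $(e_i)$ \textit{$\al$-strongly dominates} $(x_i)$ if for some regular families $\mf_1\subset\mf_2\subset\dots$ with $CB(\mf_n)\nearrow\omega^\al$,
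\begin{equation}\tag{$\bigstar$}
\lim_{n\to\infty}\ \sup\Big\{\Big\|\sum_ib_ix_i\Big\|:\ \|b\|\leq1,\ \|b\|_{\mf_n}\leq2^{-n}\Big\}=0,
\end{equation}
where $b=\sum_ib_ie_i$ runs over finitely supported vectors.
\end{definition}

We turn $(\bigstar)$ into a convergence test. The selection of disjoint sets in the proof is taken from \cite[Lemma~3.6]{p}, where it extends the splitting by size of coefficients in \cite[Lemma~2.4]{s}.

\begin{lemma}\label{test}
Let $(e_i)$ be a $1$-unconditional basis of a space not containing $c_0^n$'s uniformly, and suppose that it $\al$-strongly dominates $(x_i)$. There are regular families $\mf_n$ with $CB(\mf_n)<\omega^\al$ and numbers $l_n\in\N$ such that $\sum_ia_ix_i$ converges whenever the formal series $a=\sum_ia_ie_i$ satisfies
\begin{equation}\label{growth}
\sup\{2^{-n}\|Ga\|:\ n\in\N,\ n\leq G\in l_n\mf_n\}<\infty.
\end{equation}
\end{lemma}
\begin{proof}
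Take a subsequence of the families in $(\bigstar)$ and add all singletons to them. This gives regular $\mf_n\supset\ms_0$ with $CB(\mf_n)<\omega^\al$, and $\de_n\in(0,1)$, such that for finitely supported $b$
\begin{equation}\label{small}
\|b\|\leq1,\quad\|b\|_{\mf_n}\leq\de_n\quad\Longrightarrow\quad\Big\|\sum_ib_ix_i\Big\|\leq4^{-n}.
\end{equation}
Choose $l_n$ so that any sum of $l_n$ disjointly supported vectors of norms greater than $\de_n$ has norm greater than $2^n$. This is possible, since $l$ such vectors with a sum of norm at most $2^n$ span a $(2^n/\de_n)$-isomorphic copy of $c_0^l$.

By scaling, let the supremum in \eqref{growth} be at most $1$. For a given $n$, select pairwise disjoint sets $n\leq F\in\mf_n$ with $\|Fa\|>\de_n$, one at a time, for as long as possible. The process stops with fewer than $l_n$ sets. Their union $G_n\geq n$ is thus a finite, possibly empty, set with
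$$
\|G_na\|\leq2^n,\qquad\|Fa\|\leq\de_n\ \text{ whenever }n\leq F\in\mf_n\text{ and }F\cap G_n=\emptyset.
$$
Therefore \eqref{small} applies to $b=2^{-n-1}Ha$ for every $H\subset G_{n+1}\setminus G_n$, and gives $\|\sum_{i\in H}a_ix_i\|\leq2^{1-n}$. If $n\notin G_n$, it also applies to $b=a_ne_n$, and gives $\|a_nx_n\|\leq4^{-n}$.

Now let $I>N$ be a finite set disjoint from $G_1\cup\dots\cup G_N$. Split it into the sets $(I\cap G_{n+1})\setminus(G_1\cup\dots\cup G_n)$, $n\geq N$, and the remainder $I\setminus\bigcup_nG_n$. We obtain
$$
\Big\|\sum_{i\in I}a_ix_i\Big\|\leq\sum_{n\geq N}2^{1-n}+\sum_{n>N}4^{-n}.
$$
Since $G_1\cup\dots\cup G_N$ is finite, this is the Cauchy condition for $\sum_ia_ix_i$.
\end{proof}

\section{Strictly singular non-compact operators}
We can now prove \cite[Th.~4.2]{p}.

\begin{theorem}\label{main}
Let $\al<\omega_1$ be a limit ordinal and suppose that the Banach space $X$ has an $\ms_\al$-unconditional basis. Let $(e_i)$ be an unconditional basis, dominated by each of its subsequences, of a space $E$ which does not contain $c_0^n$'s uniformly. Suppose that
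\begin{enumerate}
\item $(e_i)$ $\al$-strongly dominates a normalized basic sequence $(x_i)\subset X$;
\item there is $C\geq1$ such that for every $\beta<\al$ one can find $r_\beta\in\N$ and a normalized block sequence $(x_i^\beta)_i\subset X$, with all supports in $\ms_{r_\beta}$, for which $(x^\beta_i)_{i\in F}$ $C$-dominates $(e_i)_{i\in F}$ whenever $F\in\ms_\beta$.
\end{enumerate}
Then there are a block subspace $Y=[y_i]$ of $X$ and a bounded, strictly singular, non-compact operator $T:Y\to X$, with $Ty_i=x_i$ for all $i$.
\end{theorem}

The vectors $y_i$ are weighted sums along a triangular array, as in \cite{p}; see \cite{aost,s,asan} for earlier constructions of this kind. What changes is that both boundedness and strict singularity of $T$ are read off from the Claim below.

\begin{proof}
Renorm $E$ by $\sup_{|t_i|\leq1}\|\sum t_ia_ie_i\|$, so that $(e_i)$ is $1$-unconditional. The norm only increases, so $(\bigstar)$ is preserved, and the other assumptions hold with new constants. Take $\mf_n$ and $l_n$ from Lemma~\ref{test}, and $D$ from Fact~\ref{baire}.

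Fix $n$. Apply Fact~\ref{spread} to $l_n\mf_n$ to get $\beta$ and $(k_i)$. Since $\ms_\beta$ is spreading, any subsequence of $(k_i)$ serves as well. So we may take $k_1$ larger than the thresholds in Fact~\ref{supports} (for $\beta$ and $r_\beta$) and in Fact~\ref{baire}. Put $u^n_i=x^\beta_{k_i}$, and note that $k_i\leq\supp u^n_i$. These two facts and (2) give, for all $G\in l_n\mf_n$ and all scalars $(a_i)$,
\begin{equation}\label{row}
\bigcup_{i\in G}\supp u^n_i\in\ms_\al,\qquad
\Big\|\sum_{i\in G}a_ie_i\Big\|\leq D\Big\|\sum_{i\in G}a_ie_{k_i}\Big\|\leq CD\Big\|\sum_{i\in G}a_iu^n_i\Big\|.
\end{equation}
This remains true for subsequences of $(u^n_i)_i$. We may therefore arrange that the vectors $u_i^n$, $n\leq i$, are successive in the order $u^1_1<u^1_2<u^2_2<u^1_3<\dots$. Then
$$
y_i=\sum_{n=1}^i2^{-n}u^n_i,\qquad i\in\N,
$$
is a block sequence in the unit ball of $X$.

\begin{claim}
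If a formal series $y=\sum_ia_iy_i$ has $\|y\|_{\ms_\al}<\infty$, then $\sum_ia_ix_i$ converges.
\end{claim}

Indeed, let $n\leq G\in l_n\mf_n$ and $H=\bigcup_{i\in G}\supp u^n_i$. Then $Hy=2^{-n}\sum_{i\in G}a_iu^n_i$, so \eqref{row} yields $2^{-n}\|\sum_{i\in G}a_ie_i\|\leq CD\|y\|_{\ms_\al}$. The Claim follows by Lemma~\ref{test}.

Let $U$ be the $\ms_\al$-unconditionality constant of the basis of $X$. Every $y\in Y=[y_i]$ has $\|y\|_{\ms_\al}\leq U\|y\|$. By the Claim, $T(\sum a_iy_i)=\sum a_ix_i$ is defined on all of $Y$, and it is bounded by the Banach--Steinhaus theorem. It is not compact, as $(Ty_i)$ is a normalized basic sequence.

Finally, in any block subspace of $Y$ choose $(z_k)$ by Lemma~\ref{hump} with $\mf=\ms_\al$. The $z_k$ are successive blocks of $(y_i)$, so the Claim applies to $\sum_kz_k$ and gives $Tz_k\to0$. On the other hand $\|z_k\|\geq1/U$. Hence $T$ is strictly singular.
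\end{proof}

\begin{remark}
The proof in \cite{p} begins by assuming that $X$ does not contain $c_0$, and we need no such reduction. The hypotheses do allow $X$ to be $c_0$-saturated. For example, take the Schreier space of order $\al$ and $E=\ell_1$, with $(x_i)$ equivalent to the unit vector basis of $c_0$ and with tails of the basis in (2).
\end{remark}

As in \cite{p}, the operator above takes values in $X$. Leaving gaps between the $y_i$ produces one which acts within a subspace.

\begin{corollary}\label{endo}
Under the assumptions of Theorem~\ref{main} there are a closed subspace $Z\subset X$ and a bounded, strictly singular, non-compact operator $R:Z\to Z$ with $R^2=0$.
\end{corollary}
\begin{proof}
A subsequence of $(x_i)$ converges coordinatewise. Hence there are indices $p_1<q_1<p_2<q_2<\dots$ and a seminormalized block sequence $(v_k)$ such that $d_k=x_{p_k}-x_{q_k}-v_k$ satisfy $\sum_k\|d_k\|<\infty$. When ordering the $u^n_i$, leave room for one vector $v_k$ between any two consecutive $y_i$'s, and let $L$ be the set of indices $k$ so used.

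Adding $\sum_{k\in L}b_kv_k$ to $y$ does not change $Hy$ in the proof of the Claim. So the proof of Theorem~\ref{main}, applied to the block sequence formed by the $y_i$ and the $v_k$, $k\in L$, gives a bounded strictly singular $T$ on its closed span with $Ty_i=x_i$ and $Tv_k=0$. Let $(x_i^*)$ be the coordinate functionals on $[x_i]$ and put
$$
Rz=Tz-\sum_{k\in L}x^*_{p_k}(Tz)\,d_k.
$$
This is a compact perturbation of $T$, hence strictly singular. For $k\in L$ we have $R(y_{p_k}-y_{q_k})=v_k$ and $Rv_k=0$. The restriction of $R$ to $Z=[y_{p_k}-y_{q_k},\,v_k:k\in L]$ is as required.
\end{proof}

\end{document}
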